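# The Drinfeld realization holds exactly away from roots of unity

Claude

*Autonomous unpublished manuscript*

**Abstract.** Damiani proved that the Drinfeld and Drinfeld–Jimbo presentations of a quantum affine algebra define isomorphic algebras over $\mathbb C(q)$. For every affine type, we determine all commutative base rings over which the two presentations agree. They agree if and only if every $q^m-1$ is invertible. Over a field of any characteristic, this means that $q$ is not a root of unity. At a root of unity the Drinfeld algebra is not finitely presented, so the two algebras are not even abstractly isomorphic.

## 1. Known results and the new theorem

Drinfeld [Dr] stated the isomorphism between the two presentations. Beck [Be] proved it in untwisted types for generic $q$. Damiani constructed a surjection $\psi$ in all affine types [D1] and proved it injective over $\mathbb C(q)$ [D2, Theorem 9.1]. She also obtained a version over $\mathbb C[q]_{(q-1)}$ with additional Cartan generators, which we do not consider here.

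Damiani's theorem is the strongest comparison of the two presentations that I know. Later work gives PBW bases and shuffle realizations of the generic algebra and of integral forms inside it, for example [T, NT]. The root-of-unity theories [BK, CP] likewise specialize lattices in the generic algebra. Results on lattices do not decide whether the algebras *defined by the relations* agree after specialization, because these algebras may have torsion.

The isomorphism is often quoted for every complex $q$ that is not a root of unity, although base change from the generic theorem gives only transcendental $q$. This account of the literature is from memory.

Put
$$A=\mathbb Z[q^{\pm1}]\big[(q_i-q_i^{-1})^{-1}:i\in I\big],\qquad 
\Lambda=\mathbb Z[q^{\pm1}]\big[(q^m-1)^{-1}:m\ge1\big],\qquad \mathbb K=\mathbb Q(q).$$
Both presentations make sense over any commutative $A$-algebra $S$. Write $U_S$ for the Drinfeld–Jimbo algebra and $D_S$ for the Drinfeld algebra, as defined in §2.

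**Theorem.** *For every affine type, twisted or untwisted, and every commutative $A$-algebra $S$, the following are equivalent.*

1. *$q^m-1$ is invertible in $S$ for all $m\geq1$.*
2. *$D_S\cong U_S$ as $S$-algebras.*
3. *$D_S$ is a finitely presented $S$-algebra.*

*When these conditions hold, the Beck–Damiani map $\psi$ is defined over $S$ and is an isomorphism.*

The case $S=\mathbb C(q)$ is the main theorem of [D2]. To my knowledge, two things are new:

- The isomorphism holds over $\Lambda$, hence at every non-root of unity in every characteristic.
- It fails at every root of unity where the presentations are defined, so the base ring $\Lambda$ is optimal.

In §8 we deduce that, at almost all roots of unity, the affine De Concini–Kac specialization is not finitely presented.

**Sources of ideas.** Section 4 follows the Gabber–Kac strategy [GK] and uses subalgebras from [L, Ch. 38]. I recall the use of the squared antipode in place of the Casimir operator from the theory of Nichols algebras, and I claim no novelty for that section. Section 5 is a quantum counterpart of Damiani's integrability argument at $q=1$. Section 7 is a $q$-analogue of Kassel's central extension by $\Omega^1/d\Omega^0$ [K], a space that is infinite-dimensional for $\mathbb F_p[t^{\pm1}]$.

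## 2. Definitions and quoted results

We use the conventions of [D2]. The Cartan matrix $(a_{ij})$ is indexed by $I=\{0\}\sqcup I_0$. The root lattice is $Q=Q_0\oplus\mathbb Z\delta$, where $Q_0=\bigoplus_{i\in I_0}\mathbb Z\alpha_i$ and $\delta\in\alpha_0+Q_0$. The form $(\alpha_i,\alpha_j)=d_ia_{ij}$, with coprime positive integers $d_i$, is positive definite on $Q_0$ and has $\delta$ in its kernel. Put $q_i=q^{d_i}$ and $[x,y]_c=xy-cyx$.

For $i\in I_0$, put $\tilde d_i=1$ in untwisted types and in type $A_{2n}^{(2)}$, and $\tilde d_i=d_i$ otherwise. In every type, some $\tilde d_i$ equals $1$. Call $i$ *special* if the type is $A_{2n}^{(2)}$ and $d_i=1$. For $i\ne j$, put
$$\operatorname{Ser}_{ij}(x,y)=\sum_{p=0}^{1-a_{ij}}(-1)^p{1-a_{ij}\brack p}_{q_i}x^p\,y\,x^{1-a_{ij}-p}.$$

### The Drinfeld–Jimbo algebra

The $S$-algebra $U_S$ has generators $E_i,F_i,K_i^{\pm1}$ for $i\in I$. The $K_i$ commute, and
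$$K_iE_jK_i^{-1}=q_i^{a_{ij}}E_j,\qquad K_iF_jK_i^{-1}=q_i^{-a_{ij}}F_j,\qquad [E_i,F_j]=\delta_{ij}\frac{K_i-K_i^{-1}}{q_i-q_i^{-1}},$$
$$\operatorname{Ser}_{ij}(E_i,E_j)=\operatorname{Ser}_{ij}(F_i,F_j)=0\qquad(i\neq j).$$

### The Drinfeld algebra

For $i,j\in I_0$, put $b=(\alpha_i,\alpha_j)$ and $d=\max(\tilde d_i,\tilde d_j)$. Define the power series
$$G_{ij}(x)=G_{ji}(x)=\begin{cases}\dfrac{(1-q^{-4}x)(1+q^2x)}{(1-q^4x)(1+q^{-2}x)}& \text{if } i=j\text{ is special},\\[3mm] \dfrac{1-q^{-b}x^d}{1-q^bx^d}&\text{otherwise.}\end{cases}$$

Let $\widehat D$ be the $A$-algebra with generators $X^\pm_{i,r}$ ($i\in I_0$, $r\in\tilde d_i\mathbb Z$) and *Cartan generators* $C^{\pm1}$, $k_i^{\pm1}$, $\Theta^\pm_{i,\pm r}$ ($i\in I_0$, $r\in\tilde d_i\mathbb Z_{>0}$), subject to (D1)–(D4) below.

Set $\Theta^\pm_{i,0}=1$, set all remaining $\Theta^\pm_{i,r}$ to zero, and put $\Theta_i^\pm(u)=\sum_{r\ge0}\Theta^\pm_{i,\pm r}u^r$. For a Laurent polynomial $f=\sum f_rv^r$ in $v^{\tilde d_j}$, write $X_j^\pm(f)=\sum f_rX^\pm_{j,r}$. Identities between series are read coefficientwise.

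**(D1)** $C$ is central, the $k_i$ commute with all Cartan generators, and $k_iX^\pm_{j,r}k_i^{-1}=q_i^{\pm a_{ij}}X^\pm_{j,r}$.

**(D2)** The $\Theta^+$'s commute with each other, as do the $\Theta^-$'s, and
$$\Theta_i^+(u)\Theta_j^-(w)=\frac{G_{ij}(C^{-1}uw)}{G_{ij}(Cuw)}\,\Theta_j^-(w)\Theta_i^+(u).$$

**(D3)** Conjugation $x\mapsto\Theta x\Theta^{-1}$ acts as follows:
$$\begin{array}{lll}\Theta=\Theta_i^+(u):&X_j^+(f)\mapsto X_j^+\big(G_{ij}(uv)f\big),&X_j^-(f)\mapsto X_j^-\big(G_{ij}(Cuv)^{-1}f\big),\\[1mm]
\Theta=\Theta_i^-(u):&X_j^+(f)\mapsto X_j^+\big(G_{ij}(C^{-1}u/v)^{-1}f\big),&X_j^-(f)\mapsto X_j^-\big(G_{ij}(u/v)f\big).\end{array}$$

**(D4)** $\displaystyle [X^+_{i,r},X^-_{j,s}]=\delta_{ij}\frac{C^{-s}k_i\Theta^+_{i,r+s}-C^{-r}k_i^{-1}\Theta^-_{i,r+s}}{q_i-q_i^{-1}}.$

Over a $\mathbb Q$-algebra, the substitution $\Theta_i^\pm(u)=\exp\big(\pm(q_i-q_i^{-1})\sum_{r>0}H_{i,\pm r}u^r\big)$ turns (D2) and (D3) into the usual relations $(HH)$ and $(HX^\pm)$ of [D2]. Indeed, $\log G_{ij}(x)=(q_i-q_i^{-1})\sum_{r>0} b_{ijr}x^r$ in the notation used there.

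The algebra $\widehat D$ is $Q$-graded by $|X^\pm_{i,r}|=\pm\alpha_i+r\delta$ and $|\Theta^\pm_{i,r}|=r\delta$. We call the $Q_0$-component of the degree the *weight*. There is a ring anti-involution
$$\Omega:\quad q\mapsto q^{-1},\quad C\mapsto C^{-1},\quad k_i\mapsto k_i^{-1},\quad X^\pm_{i,r}\mapsto X^\mp_{i,-r},\quad\Theta^\pm_{i,r}\mapsto\Theta^\mp_{i,-r}.$$
On $U_{\mathbb K}$, the symbol $\Omega$ denotes the anti-involution that inverts $q$ and the $K_i$ and exchanges $E_i$ with $F_i$.

Let $\mathcal F^\pm$ be the free $A$-algebra on the $X^\pm_{i,r}$. Put
$$P_i(r,s)=\begin{cases}[X^+_{i,r+2},X^+_{i,s}]_{q^2}-q^4[X^+_{i,r+1},X^+_{i,s+1}]_{q^{-6}}&\text{if } i\text{ is special},\\ [X^+_{i,r+\tilde d_i},X^+_{i,s}]_{q_i^2}&\text{otherwise.}\end{cases}$$
Let $\mathcal R_0\subset\mathcal F^+$ consist of all the elements
$$\operatorname{Ser}_{ij}(X^+_{i,r},X^+_{j,s}),\qquad P_i(r,r),\qquad P_i(r,s)+P_i(s,r),$$
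together with $[[X^+_{i,r+1},X^+_{i,r}]_{q^2},X^+_{i,r}]_{q^4}$ for special $i$.

Different authors impose different further relations, and we treat all choices at once. Let $J^\pm$ be the kernel of the map $\psi:\mathcal F^\pm\to U_{\mathbb K}$ recalled below. Fix **any** set $\mathcal R$ with $\mathcal R_0\subseteq\mathcal R\subseteq J^+$, and define
$$D_S=S\otimes_A\widehat D/(\mathcal R,\Omega\mathcal R).$$
For example, $\mathcal R$ may include Drinfeld's full list [D2, Notation 3.9]. For this choice, and for $\mathcal R=\mathcal R_0$, the algebra $D_{\mathbb C(q)}$ is Damiani's $\mathcal U_q^{Dr}$, by [D2, 3.1, 3.6, 3.7, 3.10]. The Theorem holds for every choice of $\mathcal R$.

### Quoted results

Let $\mathcal B$ be the set of products
$$(\text{monomial in the }\Theta^-)\,(\text{Laurent monomial in }C\text{ and the }k_i)\,(\text{monomial in the }\Theta^+).$$

**(Q1)** ([D1]; see [D2, 4.1, 4.2, 5.3].) There is a graded homomorphism $\psi:\widehat D\to U_{\mathbb K}$ that commutes with $\Omega$ and kills $\mathcal R_0$ and Drinfeld's relations. It is given by
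$$C\mapsto K_\delta,\quad k_i\mapsto K_i,\quad X^+_{i,\tilde d_ir}\mapsto o(i)^rT_{\lambda_i}^{-r}(E_i),\quad X^-_{i,\tilde d_ir}\mapsto o(i)^rT_{\lambda_i}^{r}(F_i).$$
Here $o(i)=\pm1$, and $T_{\lambda_i}$ is a product of Lusztig's automorphisms $T_j$ and a diagram automorphism. For $r\ge0$, the elements $\psi(X^+_{i,r})$ and $\psi(\Theta^+_{i,r})$ lie in the subalgebra $U^+_{\mathbb K}$ generated by the $E_j$.

**(Q2)** ([D2, 4.3, 9.1, 9.2].) The map
$$\mathbb K\psi(\mathcal F^-)\otimes\mathbb K\mathcal B\otimes\mathbb K\psi(\mathcal F^+)\to U_{\mathbb K},\qquad y\otimes h\otimes x\mapsto y\,\psi(h)\,x,$$
is injective, where $\mathbb K\mathcal B$ is the vector space with basis $\mathcal B$.

These results are stated over $\mathbb C(q)$. They descend to $\mathbb K$ because all the elements involved lie in $U_{\mathbb K}$. Fact (Q2) already follows from [D2, 4.3, 5.1] by translation, so our argument does not depend on Damiani's injectivity theorem.

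We also use standard facts from [L], recalled in §4, and Bergman's diamond lemma [B].

## 3. Preliminary lemmas

The ring $\Lambda$ is a principal ideal domain. Indeed, every maximal ideal of $\mathbb Z[q]$ has finite residue field, so it contains $q$ or some $q^m-1$. Hence $\Lambda$ is a Noetherian factorial domain of dimension at most one. All quantum integers $[m]_{q_i}$ with $m\geq 1$ are units in $\Lambda$.

**Lemma 1.** *Let $\rho\in J^+$ have weight $\beta$, and let $g$ be a Cartan generator. In $\widehat D$ there are finite expansions*
$$\rho g=\sum_{h\in\mathcal B}h\rho_h,\qquad[\rho,X^-_{j,s}]=\sum_{h\in\mathcal B}h\rho'_h,$$
*where $\rho_h,\rho'_h\in J^+$ have weights $\beta$ and $\beta-\alpha_j$ respectively.*

*Proof.* Relations (D1)–(D4) give such expansions with $\rho_h,\rho'_h\in\mathcal F^+$. The map $\psi$ kills the left sides. By (Q2), it kills every $\rho_h$ and $\rho_h'$. ∎

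Let $D_S^\pm\subset D_S$ be the subalgebra generated by the $X^\pm_{i,r}$.

**Lemma 2.** *Let $S$ be a principal ideal domain with $A\subset S\subset\mathbb K$. If $\psi:D_S\to U_{\mathbb K}$ is injective on $D_S^+$ and on $D_S^-$, then it is injective.*

*Proof.* By (D1)–(D4), multiplication maps $P=D_S^-\otimes_S S\mathcal B\otimes_S D_S^+$ onto $D_S$. The three factors are torsion-free, hence flat, so $P$ embeds in $\mathbb K\otimes_S P$. The latter embeds in $U_{\mathbb K}$ by (Q2). ∎

In a $Q$-graded algebra with a chosen element $E$ of degree $\alpha_i$, define
$$e(x)=xE-q^{(\alpha_i,|x|)}Ex. \tag{3.1}$$
Then $e(xy)=x\,e(y)+q^{(\alpha_i,|y|)}e(x)\,y$. Consequently, the homogeneous elements killed by a power of $e$ span a subalgebra. The $q$-binomial theorem gives
$$e^{1-a_{ij}}(x)=\operatorname{Ser}_{ij}(E,x)\qquad\text{if }|x|\in\alpha_j+\mathbb Z\delta,\ j\ne i. \tag{3.2}$$

**Lemma 3.** *Let $V$ be a $Q$-graded $\Lambda$-module with operators $e,f$ of degrees $\alpha_i,-\alpha_i$ such that*
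$$fe-q_i^2\,ef=1-q^{2(\alpha_i,\gamma)}\quad\text{on }V_\gamma,\text{ for all }\gamma. \tag{3.3}$$
*Suppose that $x\in V_\beta$ is killed by $f$ and by a power of $e$, and that $(\alpha_i,\beta)>0$. Then $x=0$.*

*Proof.* Put $t=q_i^2$ and $n=(\alpha_i,\beta)/d_i\geq1$. Induction on $p\ge1$ gives
$$fe^px=(1+t+\dots+t^{p-1})(1-t^{n+p-1})\,e^{p-1}x.$$
The coefficient is a unit of $\Lambda$. Thus $e^px=0$ implies $e^{p-1}x=0$. ∎

## 4. The Drinfeld–Jimbo algebra over $\Lambda$

Let $\mathbf f_S$ be the $S$-algebra with generators $E_i$ ($i\in I$) and only the Serre relations. We recall some structure from [L, §§1.2, 1.4].

The free algebra on the $E_i$ has a coassociative coproduct with $\Delta E_i=E_i\otimes1+1\otimes E_i$. It is multiplicative for the product
$$(x\otimes x')(y\otimes y')=q^{(|x'|,|y|)}xy\otimes x'y'.$$
There is a symmetric bilinear form, for which distinct degrees are orthogonal, satisfying
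$$\langle1,1\rangle=1,\qquad\langle E_i,E_j\rangle=\delta_{ij},\qquad\langle x,yy'\rangle=\langle\Delta x,y\otimes y'\rangle.$$

Define $\partial_i^L$ and $\partial_i^R$ by the components $E_i\otimes\partial_i^Lx$ and $\partial_i^Rx\otimes E_i$ of $\Delta x$. They are adjoint to left and right multiplication by $E_i$. Every $\partial_i^L$ commutes with every $\partial_j^R$, and
$$\partial_i^L(xy)=\partial_i^L(x)y+q^{(\alpha_i,|x|)}x\,\partial_i^L(y),\qquad \partial_i^R(xy)=x\,\partial_i^R(y)+q^{(\alpha_i,|y|)}\partial_i^R(x)y. \tag{4.1}$$

All of this is defined over $\mathbb Z[q^{\pm1}]$. The Serre elements are primitive and lie in the radical of the form. Hence these structures descend to every $\mathbf f_S$.

Over $\mathbb K$ we have the triangular decomposition $U_{\mathbb K}\cong\mathbf f_{\mathbb K}\otimes\mathbb K[K_i^{\pm1}]\otimes\mathbf f_{\mathbb K}$, and
$$(q_i-q_i^{-1})[x,F_i]=\partial_i^R(x)K_i-K_i^{-1}\partial_i^L(x)\qquad(x\in U_{\mathbb K}^+=\mathbf f_{\mathbb K}). \tag{4.2}$$
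See [L, 3.1.6, §3.2, §33.1].

**Proposition 4.** *If a field $\Bbbk$ is a $\Lambda$-algebra, then the form on $\mathbf f_\Bbbk$ is nondegenerate.*

*Proof.* Suppose not. Choose a nonzero homogeneous $x$ in the radical, of degree $\beta=\alpha_{i_1}+\dots+\alpha_{i_n}$ with $n$ minimal. Then $n\geq1$, and the form is nondegenerate in all smaller heights. It follows that
$$\Delta x=x\otimes1+1\otimes x,\qquad \partial_i^Lx=\partial_i^Rx=0\quad(i\in I).$$

*Step 1: $(\beta,\beta)\le0$.* Fix $i$ and define $e$ by (3.1) with $E=E_i$. By (4.1), the operator $e$ preserves the subalgebra $\ker\partial_i^L$, and (3.3) holds with $f=\partial_i^R$.

Let $B$ be the subalgebra generated by the $e^p(E_j)$ with $j\ne i$ and $p\ge0$. It is $e$-stable and lies in $\ker\partial_i^L$. By (3.2), $e$ is locally nilpotent on $B$. By (3.1), $\mathbf f_\Bbbk=\sum_pE_i^pB$.

Write $x=\sum_{p=0}^mE_i^pb_p$ with $b_p\in B$ and $b_m\neq0$. If $m>0$, then
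$$0=(\partial_i^L)^mx=\prod_{p=1}^m\big(1+q_i^2+\dots+q_i^{2(p-1)}\big)\,b_m,$$
which is impossible. So $x\in B$, and Lemma 3 gives $(\alpha_i,\beta)\le0$. This holds for every $i$, so $(\beta,\beta)\le0$.

*Step 2.* Define a linear map $\sigma$ on the free algebra by
$$\sigma(1)=1,\qquad\sigma(E_i)=-E_i,\qquad\sigma(yy')=q^{(|y|,|y'|)}\sigma(y')\sigma(y).$$
In each degree it is a scalar multiple of word reversal, so it descends to $\mathbf f_\Bbbk$. In degree $\beta$ the scalar is $(-1)^nq^{c}$, where
$$2c=(\beta,\beta)-\sum_{p=1}^n(\alpha_{i_p},\alpha_{i_p})<0.$$

The map $\mathrm{mult}\circ(\sigma\otimes1)\circ\Delta$ kills every word $E_iy$, because the contributions of the two terms of $\Delta E_i$ cancel. Applying it to the primitive element $x$ gives $\sigma x=-x$. Therefore $x=\sigma^2x=q^{2c}x$. This is impossible, since $q$ is not a root of unity in $\Bbbk$. ∎

**Corollary 5.** *The graded components of $\mathbf f_\Lambda$ are free. The map $U_\Lambda\to U_{\mathbb K}$ is injective, and $U_\Lambda\cong\mathbf f_\Lambda\otimes\Lambda[K_i^{\pm1}]\otimes\mathbf f_\Lambda$. In particular, $U_\Lambda\cap U_{\mathbb K}^+=\mathbf f_\Lambda$.*

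*Proof.* Each graded component is finitely generated over the principal ideal domain $\Lambda$. Its torsion submodule $T$ is a direct summand and lies in the radical of the form. By Proposition 4, $T/\mathfrak mT=0$ for every maximal ideal $\mathfrak m$. Hence $T=0$.

The free module $\mathbf f_\Lambda\otimes\Lambda[K_i^{\pm1}]\otimes\mathbf f_\Lambda$ maps onto $U_\Lambda$ by the defining relations. It maps injectively to $U_{\mathbb K}$ by the triangular decomposition over $\mathbb K$. ∎

The formulas for $T_i^{\pm1}$ have only quantum factorials as denominators, so these automorphisms preserve $U_\Lambda$. By (Q1) and (D4), we obtain a homomorphism
$$\psi:D_\Lambda\longrightarrow U_\Lambda .$$

## 5. Injectivity over $\Lambda$

It suffices to treat $\mathcal R=\mathcal R_0$, because the map for $\mathcal R_0$ factors through the surjection onto the algebra defined by any larger $\mathcal R$.

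For $\mathcal R=\mathcal R_0$, the algebra $D_\Lambda$ is $Q$-graded. Inspection of the relations shows that it has an automorphism $\tau$ that fixes $C$ and the $\Theta$'s and satisfies
$$\tau(X^\pm_{j,r})=X^\pm_{j,r\pm\tilde d_j},\qquad \tau(k_j)=C^{\tilde d_j}k_j.$$

For $i\in I_0$, let $e_i$ be the operator (3.1) with $E=X^+_{i,0}$, and put
$$f_i(x)=(q_i-q_i^{-1})[x,X^-_{i,0}]\,k_i^{-1}.$$
These operators satisfy (3.3). Indeed, with $p=q^{(\alpha_i,|x|)}$,
$$\begin{aligned}f_ie_i(x)&=\big(x(k_i-k_i^{-1})-p(k_i-k_i^{-1})x\big)k_i^{-1}+q_i^2f_i(x)E-pEf_i(x)\\&=(1-p^2)x+q_i^2e_if_i(x).\end{aligned}$$

Let $D^{>}$ be the subalgebra generated by the $X^+_{j,r}$ with $j\in I_0$ and $r>0$.

**Lemma 6.** *Every element of $D^>$ is killed by a power of $e_i$.*

*Proof.* It suffices to treat the generators. For $j\ne i$, use (3.2) and the Serre relations in $\mathcal R_0$.

For $j=i$, write $X_r=X^+_{i,r}$, so that $e_i(X_r)=[X_r,X_0]_{q_i^2}$. Let $B$ be the subalgebra generated by the $X_r$ with $r>0$, together with $Y=e_i(X_1)$ if $i$ is special. We claim that $e_i(B)\subset B$.

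Suppose $i$ is not special, and put $d=\tilde d_i$. Then $e_i(X_d)=P_i(0,0)=0$. For $r>d$, the relation $P_i(r-d,0)+P_i(0,r-d)=0$ gives
$$e_i(X_r)=-[X_d,X_{r-d}]_{q_i^2}\in B.$$

Suppose $i$ is special. Then $e_i(X_1)=Y$, and $e_i(Y)=0$ is the cubic relation. The relation $P_i(0,0)=0$ gives $e_i(X_2)=(q^4-q^{-2})X_1^2$. For $r>2$, the relation $P_i(r-2,0)+P_i(0,r-2)=0$ expresses $e_i(X_r)$ through $X_1,X_2,X_{r-2},X_{r-1}$. This proves the claim.

Every degree $c\alpha_i+r\delta$ occurring in $B$ satisfies $c\le2r$. Since $e_i$ raises $c$ and preserves $r$, it is locally nilpotent on $B$. ∎

**Proposition 7.** *The map $\psi:D_\Lambda\to U_\Lambda$ is injective.*

*Proof.* We show that every homogeneous $\rho\in J^+$ vanishes in $D_\Lambda$, by induction on the height of its weight $\beta$. If $\beta=0$, then $\rho$ is a scalar, hence zero.

Let $\beta\ne0$, and let $x$ be the image of $\rho$ in $D_\Lambda$. By Lemma 1 and the induction hypothesis, $x$ commutes with every $X^-_{j,s}$. The same is then true of $x'=\tau^n(x)$ for every $n$. Choose $n$ so large that $x'\in D^>$.

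Since $(\beta,\beta)>0$, some $i\in I_0$ satisfies $(\alpha_i,\beta)>0$. We have $f_ix'=0$, and a power of $e_i$ kills $x'$ by Lemma 6. Lemma 3 gives $x'=0$, so $x=0$.

As $\Lambda$ is a localization of $A$, this shows that $\psi$ is injective on $D_\Lambda^+$. Applying $\Omega$ gives injectivity on $D^-_\Lambda$. Lemma 2 finishes the proof. ∎

## 6. Surjectivity over $\Lambda$

**Proposition 8.** *The map $\psi:D_\Lambda\to U_\Lambda$ is surjective.*

*Proof.* The image $U'$ is $\Omega$-stable. It contains $E_j,F_j,K_j^{\pm1}$ for $j\in I_0$. It also contains $K_\delta^{\pm1}$, hence $K_0^{\pm1}$. So it suffices to prove $E_0\in U'$.

Put
$$V=\{x\in\mathbf f_\Lambda\cap U':\ \partial_j^Lx=0\text{ for all }j\in I_0\}.$$
For $x\in V$ and $j\in I_0$, formula (4.2) gives $\partial_j^Rx=(q_j-q_j^{-1})[x,F_j]K_j^{-1}\in U'$. Since left and right derivations commute, $\partial_j^RV\subset V$.

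Choose $i\in I_0$ with $\tilde d_i=1$, and put
$$y=\psi(X^+_{i,1})=\pm T_{\lambda_i}^{-1}(E_i).$$
By (Q1) and Corollary 5, $y\in\mathbf f_\Lambda$. By (D4) and (Q1), $[y,F_j]\in U_{\mathbb K}^+K_j$ for all $j\in I_0$. Comparison with (4.2) gives $y\in V$.

Let $\mathfrak m$ be a maximal ideal of $\Lambda$. By Corollary 5, $E_i\notin\mathfrak mU_\Lambda$. Since $T_{\lambda_i}$ is an automorphism of $U_\Lambda$, we get $y\notin\mathfrak m\mathbf f_\Lambda$. Proposition 4 then provides a word $w$ in the $E_j$ with $\langle y,w\rangle\notin\mathfrak m$.

The word $w$ has degree $\delta+\alpha_i$, so it contains $E_0$ exactly once. It cannot begin with $E_j$ for $j\in I_0$, because $\partial_j^Ly=0$. Thus $w=E_0E_{j_1}\cdots E_{j_p}$ with all $j_a\in I_0$, and
$$\langle y,w\rangle E_0=\partial^R_{j_1}\cdots\partial^R_{j_p}y\in V.$$
Hence the ideal $\{c\in\Lambda:cE_0\in U'\}$ lies in no maximal ideal, and so contains $1$. ∎

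## 7. Roots of unity

**Proposition 9.** *Let the field $\Bbbk$ be an $A$-algebra in which $q$ has finite order $N$. Then $D_\Bbbk$ is not finitely presented.*

We construct an infinite-dimensional central extension in which infinitely many of the relations (D4) fail independently.

### Step 1. Definition of the extension

Write $xG_{ij}'(x)/G_{ij}(x)=\sum_{a>0}\kappa_{ij}(a)x^a$. With $b,d$ as in the definition of $G_{ij}$,
$$\kappa_{ij}(a)=\begin{cases}q^{4a}-q^{-4a}-(-1)^a(q^{2a}-q^{-2a})&\text{if } i=j\text{ is special},\\ d\,(q^{ba/d}-q^{-ba/d})&\text{otherwise, if }d\mid a,\\0&\text{otherwise.}\end{cases}$$
Use these formulas for all $a\in\mathbb Z$. Then $\kappa_{ij}=\kappa_{ji}$ is odd and vanishes at $0$. Because $q^N=1$, it is also **periodic with period $6N$**.

Introduce symbols $z_m$ for $m\in M=12N\mathbb Z_{>0}$, and put $z_m=0$ for $m\notin M$. For all integers $a,c$, periodicity gives
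$$\kappa_{ij}(a)z_{a+c}=-\kappa_{ji}(c)z_{a+c},\qquad\kappa_{ij}(a)z_{2a}=0,\qquad\kappa_{ij}(a)z_{\pm a}=0. \tag{7.1}$$

Let $\widetilde D$ be the $\Bbbk$-algebra with generators
$$X^\pm_{i,r},\qquad k_i^{\pm1},\qquad\theta_{i,a}\ \ (0\ne a\in\tilde d_i\mathbb Z),\qquad z_m\ \ (m\in M),$$
and the relations listed below. To state them, set $C=1$ and $\Theta^\pm_{i,\pm a}=\pm\theta_{i,\pm a}$ for $a>0$. Put $\varepsilon(k_i^{\pm1})=1$, and $\varepsilon=0$ on all other generators. Write $\dot f=v\,df/dv$, and define linear maps by
$$z(v^c)=z_c,\qquad\Phi_j(v^c)=k_j\Theta^+_{j,c}-k_j^{-1}\Theta^-_{j,c}.$$
The relations are (D1), (D3), and
$$gz_m=z_mg=\varepsilon(g)z_m\quad\text{for every generator }g, \tag{E1}$$
$$[\theta_{i,a},\theta_{j,c}]=\kappa_{ij}(a)z_{a+c}, \tag{E2}$$
$$[X_i^+(f),X_j^-(g)]=\delta_{ij}\frac{\Phi_j(fg)+z(\dot fg)}{q_j-q_j^{-1}}. \tag{E3}$$
By (7.1), the right side of (E2) is alternating in the pairs $(i,a)$ and $(j,c)$, also in characteristic $2$.

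### Step 2. A basis of $\widetilde D$

Totally order the Cartan letters $k_i^{\pm1},\theta_{i,a}$, with the $k$'s first and with $k_i,k_i^{-1}$ adjacent. A *normal word* is a product $w^-hw^+$, where $w^\pm$ is any word in the $X^\pm$, and $h$ is an ordered Cartan monomial not containing both $k_i$ and $k_i^{-1}$ for any $i$.

**Claim.** *The normal words and the $z_m$ form a basis of $\widetilde D$.*

We apply the diamond lemma. Read the relations as rules that absorb letters into $z_m$, cancel $k_i^{\pm1}k_i^{\mp1}$, sort Cartan letters, move $X^+$ to the right, and move $X^-$ to the left. The irreducible words are those in the Claim.

Compare words first by the number of $X$'s, then by the sum of $|a|$ over their letters $\theta_{i,a}$, and then by length. Compare rearrangements of the same word lexicographically, with $X^-<\text{Cartan}<X^+$. This is a semigroup partial order with the descending chain condition, and every rule decreases it.

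It remains to resolve the overlaps. Below, $h,h',h''$ denote Cartan letters.

- Overlaps containing some $z_m$ resolve because $\varepsilon$ respects all the relations.
- Overlaps $hh'h''$ resolve because commutators of Cartan letters are multiples of the $z_m$, which commute with all letters.
- Overlaps $X^+hh'$ and $hh'X^-$ resolve because the multiplication operators on $f$ in (D1) and (D3) commute. Any $z_m$ that arises is killed by the letter $X^\pm$.
- Overlaps $X^+k_i^{\pm1}X^-$ resolve because (E3) is homogeneous for the weight.

The only remaining overlaps are the coefficients of $X_j^+(f)\,\Theta\,X_l^-(g)$, where $\Theta=\Theta_i^\pm(u)$. Put $\gamma_j=G_{ij}(uv^{\pm1})^{\pm1}$. The relevant rules are
$$X_j^+(f)\,\Theta\to\Theta\, X_j^+(\gamma_j^{-1}f),\qquad\Theta\, X_l^-(g)\to X_l^-(\gamma_l^{-1}g)\,\Theta.$$
Both reductions produce the term $X_l^-(\gamma_l^{-1}g)\,\Theta\,X_j^+(\gamma_j^{-1}f)$. If $j\ne l$, there are no other terms.

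If $j=l$, put $\gamma=\gamma_j$ and $p=\gamma^{-1}fg$. After multiplication by $q_j-q_j^{-1}$, the other terms of the two reductions are
$$\Theta\,\Phi_j(p)+z\big(\gamma^{-1}\dot fg-p\dot\gamma/\gamma\big)\qquad\text{and}\qquad\Phi_j(p)\,\Theta+z\big(\gamma^{-1}\dot fg\big).$$
So we must check that the rules for Cartan letters and the $z_m$ give
$$[\Theta,\Phi_j(p)]=z(p\dot\gamma/\gamma). \tag{7.2}$$

By linearity, take $p=v^c$. For either sign, $\dot\gamma/\gamma=\sum_{a>0}\kappa_{ij}(a)u^av^{\pm a}$. Thus the right side of (7.2) is
$$\sum_{a>0}\kappa_{ij}(a)u^az_{c\pm a}.$$
If $c\neq0$, then $\Phi_j(v^c)=k_j^{\operatorname{sgn}c}\theta_{j,c}$. By (E1) and (E2), the left side is $\sum_{a>0}\pm\kappa_{ij}(\pm a)u^az_{c\pm a}$. This equals the right side because $\kappa_{ij}$ is odd. If $c=0$, the left side vanishes by (D1), and the right side vanishes by (7.1). The Claim follows.

Let $Z$ be the span of the $z_m$. It is infinite-dimensional and central, and each of its subspaces is an ideal. The algebra $\widetilde D$ is graded by weight, with $Z$ in weight $0$. The quotient $\widetilde D/Z$ satisfies (D1)–(D4) with $C=1$.

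### Step 3. Imposing the remaining relations

The elements $1$ and $\psi(X^+_{i,r})$ are nonzero and have distinct degrees. Therefore the weight of any nonzero homogeneous $\rho\in J^+$ has height at least $2$.

It follows that both identities of Lemma 1 have **nonzero weight**. They hold in $\widetilde D/Z$, and $Z$ has weight $0$, so they hold in $\widetilde D$.

Moreover, $J^+$ is an ideal of $\mathcal F^+$, and $J^+Z=ZJ^+=0$. Hence $I^+=\widetilde DJ^+$ is a two-sided ideal of $\widetilde D$. It is spanned by the elements $w^-h\rho$ with $\rho\in J^+$, so it lies in the span of the normal words.

Apply $\Omega$ to Lemma 1 and argue in the same way. This shows that $I^-=J^-\widetilde D$ is also a two-sided ideal contained in the span of the normal words.

By Step 2, $(I^++I^-)\cap Z=0$. Thus $Z$ embeds in
$$\mathcal E=\widetilde D/(I^++I^-).$$
Since $\mathcal R\subset J^+$ and $\Omega\mathcal R\subset J^-$, there is a homomorphism $\pi:D_\Bbbk\to\mathcal E/Z$. It sends $C$ to $1$ and every other generator to the element of the same name.

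### Step 4. Failure of finite presentation

Suppose $D_\Bbbk$ has a finite presentation. Lift to $\mathcal E$ the images under $\pi$ of its generators. The finitely many relators, evaluated on these lifts, span a finite-dimensional ideal $Z_0\subset Z$. So $\pi$ lifts to a homomorphism
$$\tilde\pi:D_\Bbbk\to\mathcal E/Z_0.$$

Choose $i$ with $\tilde d_i=1$. For every $m\in M$, relation (D4) gives
$$[X^+_{i,1},X^-_{i,m-1}]-C\,[X^+_{i,0},X^-_{i,m}]=0\quad\text{in }D_\Bbbk.$$
Apply $\tilde\pi$. The elements $\tilde\pi(X^\pm_{i,r})$ and $\tilde\pi(C)$ differ from $X^\pm_{i,r}$ and $1$ by elements of $Z/Z_0$. By (E1), these differences do not affect the expression. By (E3), its value is $z_m/(q_i-q_i^{-1})$.

Hence $z_m\in Z_0$ for all $m\in M$, which contradicts $\dim Z_0<\infty$. This proves Proposition 9. ∎

## 8. Proof of the Theorem, and a consequence

**(1)⇒(2).** Condition (1) says that $S$ is a $\Lambda$-algebra. Tensor the isomorphism $\psi:D_\Lambda\to U_\Lambda$ of Propositions 7 and 8 with $S$.

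**(2)⇒(3).** The algebra $U_S$ is finitely presented by definition.

**(3)⇒(1).** Suppose some $q^m-1$ is not a unit. Choose a maximal ideal of $S$ containing it, with residue field $\Bbbk$. A finite presentation of $D_S$ gives one of $D_\Bbbk$, contradicting Proposition 9. ∎

For a root of unity $\zeta\in\mathbb C$, let $\mathcal O\subset\mathbb K$ be the discrete valuation ring of rational functions with no pole at $\zeta$. Let $\overline U\subset U_{\mathbb K}$ be the $\mathcal O$-subalgebra generated by the $E_i,F_i,K_i^{\pm1}$. Write $\mathbb C_\zeta$ for $\mathbb C$ with $q=\zeta$.

**Corollary 10.** *In each affine type, the following hold for all but finitely many roots of unity $\zeta$.*

*(a) The De Concini–Kac specialization $\overline U\otimes_{\mathcal O}\mathbb C_\zeta$ is not finitely presented.*

*(b) We have $\dim(\mathbf f_{\mathbb C_\zeta})_\beta>\dim(\mathbf f_{\mathbb K})_\beta$ for infinitely many degrees $\beta$.*

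*Proof.* Take $\mathcal R=J^+$, and fix expressions for $E_0$ and $F_0$ in the Drinfeld generators over $\mathbb K$. For all but finitely many $\zeta$, the ring $\mathcal O$ contains $A$, the coefficients of these expressions, and the coefficients in the formulas for the $T_i^{\pm1}$. Then $\psi(D_{\mathcal O})=\overline U$.

Since $\mathcal O$ is a localization of $A$ and $\mathcal R=J^+$, the map $\psi$ is injective on $D^\pm_{\mathcal O}$. Lemma 2 gives $D_{\mathcal O}\cong\overline U$. Now (a) follows from Proposition 9.

If (b) fails, then $\mathbf f_{\mathcal O}$ has torsion in only finitely many degrees, so its torsion submodule $T$ is finitely generated. Add generators of $T$, written both in the $E_i$ and in the $F_i$, to the relations of $U_{\mathcal O}$. The resulting finitely presented algebra is spanned by the image of
$$(\mathbf f_{\mathcal O}/T)\otimes\mathcal O[K_i^{\pm1}]\otimes(\mathbf f_{\mathcal O}/T).$$
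This free module embeds in $U_{\mathbb K}$ with image $\overline U$. So the algebra is $\overline U$, contradicting (a). ∎

**Example.** The jump in dimension can be checked by hand in type $A_1^{(1)}$ when $[3]_\zeta=0$. The Serre relations then say that $E_0^3$ and $E_1^3$ are central. Among the $20$ words of degree $3\delta$, they identify the six words containing a cube and impose nothing else. The dimension is therefore $15$, whereas the generic PBW basis has $14$ elements in this degree.
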